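\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{setup}[thm]{}
\newtheorem{claim}[thm]{Claim}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Pluricanonical maps of threefolds with a $k$-canonical pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective 3-fold of general type with $P_k(X)\ge 2$. We prove that its $m$-canonical map is birational for every $m\ge 3k+5$, and that its volume is at least $2/(k(k+1)(k+2))$. Both bounds are attained for $k=1,2,3,4$. For $k\ge 5$ we show that the $(3k+4)$-canonical map is birational as well.
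\end{abstract}

\maketitle

\section*{\rm Introduction}

Let $X$ be a smooth complex projective 3-fold of general type, and write $\phi_m$ for its $m$-canonical map. Assume that $P_k(X)\ge 2$. Koll\'ar (\cite{Kol}, Corollary 4.8) showed that $\phi_{11k+5}$ is birational, and M.~Chen (\cite{Ch1}, Theorem 0.1) obtained the same conclusion for all $m\ge 5k+6$. Refinements that depend on the type of the induced fibration are given in \cite{CC2,CC3}, but to our knowledge $5k+6$ has remained the best linear bound for arbitrary $k$. The optimal bound is known in three cases: it is $8$ for $k=1$ (\cite{Ch1}), $11$ for $k=2$ (Chen--Chen \cite{CC3}) and $14$ for $k=3$ (Hu--Yan \cite{HY}). Independently of $k$, the map $\phi_m$ is birational for $m\ge 57$ (\cite{Ch3}), and for $m\ge 14$ if $p_g(X)>0$ (Yu \cite{Yu}). We prove the following.

\begin{thm}\label{T:main}
Let $X$ be a smooth projective 3-fold of general type with $P_k(X)\ge 2$. Then $\phi_m$ is birational onto its image for every $m\ge 3k+5$.
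\end{thm}

\begin{thm}\label{T:vol}
Under the same assumption,
$$\vol(X)\ge \frac{2}{k(k+1)(k+2)}.$$
\end{thm}

\begin{thm}\label{T:border}
Under the same assumption, suppose that $\phi_{3k+4}$ is not birational. Then equality holds in Theorem \ref{T:vol}, and $k\le 4$.
\end{thm}

The following general hypersurfaces from Iano-Fletcher's list \cite{IF} have terminal singularities, $K=\cO(1)$ and $P_k=2$.
$$
\begin{array}{c|l|c|c}
k & X & 3k+5 & \vol(X)\\ \hline
1 & X_{16}\subset\bP(1,1,2,3,8) & 8 & 1/3\\
2 & X_{22}\subset\bP(1,2,3,4,11) & 11 & 1/12\\
3 & X_{28}\subset\bP(1,3,4,5,14) & 14 & 1/30\\
4 & X_{30}\subset\bP(2,3,4,5,15) & 17 & 1/60
\end{array}
$$
In each of them no monomial of degree $3k+4$ involves the last variable, so $\phi_{3k+4}$ factors through a double cover. Thus $3k+5$ is the optimal bound exactly when $k\le 4$, and Theorem \ref{T:vol} is sharp for these $k$. Theorem \ref{T:vol} was known for $k=1$ (\cite{Ch2}) and, when $p_g>0$, for $k\ge 3$ (\cite{BDY2}). For $k=2$ the previous bound was $1/14$ (\cite{CC3}).

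In the notation of \cite{Ch1}, let $k_0(X)$ be the least $k$ with $P_k\ge 2$, let $k_s(X)$ be the least integer from which on all $\phi_m$ are birational, and put $\mu_s(X)=k_s(X)/k_0(X)$.

\begin{cor}
One has $\mu_s(X)\le 3+5/k_0(X)$. If $k_0(X)\ge 5$, then $\mu_s(X)\le 3+4/k_0(X)$.
\end{cor}

As in \cite{Ch1,CC3}, we restrict to a general member $F$ of a pencil in $|kK|$ and apply vanishing theorems. The new ingredient is Lemma \ref{L:key}, which says that the multiplicity of the pencil along certain exceptional divisors is at least twice their discrepancy. It is proved by running a minimal model program for $K+tF$ with $\frac12<t<1$. The program for a mobile system goes back to Alexeev \cite{Al}, and Chen--Hu--Jiang (\cite{CHJ}, Proposition 3.1) used the value $t=1$ to resolve pencils on 3-folds of general type.

\begin{remark}
For $k\ge 9$, the last assertion of Theorem \ref{T:border} uses the bound $\vol(X)\ge 1/420$ from the recent preprint of Bie--Du--Yu \cite{BDY1}. Nothing else in this paper depends on that result.
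\end{remark}

\section{\rm Key lemmas}\label{S:1}

For $\bQ$-divisors on a surface, $D\succeq D'$ means that $D-D'$ is numerically equivalent to an effective $\bQ$-divisor. Our statements are birational, so from now on $X$ is a minimal projective 3-fold of general type with $\bQ$-factorial terminal singularities and $P_k(X)\ge 2$.

\begin{setup}\label{Set}
Choose a pencil in $|kK_X|$ and a resolution $\pi:X'\to X$ of it, with $X'$ smooth and projective and with simple normal crossing exceptional locus. Stein factorization gives a fibration $f:X'\to B$ over a smooth curve. Let $F$ be a general fiber and $F_X=\pi_*F$. Then
$$kK_X\equiv F_X+Z$$
for an effective Weil divisor $Z$ independent of $F$. If $B=\bP^1$, this is a linear equivalence. Write
$$K_{X'}=\pi^*K_X+\sum a_EE,\qquad \pi^*F_X=F+\sum v_EE,$$
where $E$ runs over the exceptional prime divisors. Since $F$ is general, the divisors $E|_F$ are reduced and have no common components.

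The surface $F$ is of general type. Let $\sigma:F\to F_0$ be the contraction onto its minimal model, and put
$$H=\sigma^*K_{F_0},\qquad R=K_{F/F_0}\ge 0,\qquad L=\pi^*K_X|_F,$$
$$A=\sum a_EE|_F,\qquad V=\sum v_EE|_F,\qquad Z_F=\pi^*Z|_F .$$
Both $H$ and $L$ are nef and big. With $\Delta=R+V-A+Z_F$ we have
\begin{equation}\label{E:rel}
L\equiv H+R-A,\qquad kL\equiv V+Z_F,\qquad (k+1)L\equiv H+\Delta .
\end{equation}
\end{setup}

\begin{lemma}\label{L:adj}
Let $g:X'\to Y$ be a birational morphism onto a projective $\bQ$-factorial terminal 3-fold, and let $F$ be general. Put $F_Y=g_*F$ and write
$$g^*(K_Y+F_Y)=K_{X'}+F+\Theta .$$
Let $\tau:F\to S$ be the induced morphism onto the minimal resolution of the normalization $F_Y^\nu$. Then $\Theta|_F+K_{F/S}\ge 0$. In particular $\Theta|_F+R\ge 0$.
\end{lemma}

\begin{proof}
As $Y$ has isolated singularities, the push-forward of $\Theta|_F+K_{F/S}$ to $F_Y^\nu$ is the conductor, which is effective. Moreover
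$$-(\Theta|_F+K_{F/S})\equiv \tau^*K_S-g^*(K_Y+F_Y)|_F$$
is nef over $F_Y^\nu$. The negativity lemma (\cite{KM}, 3.39) gives the first assertion. The second follows because $\sigma$ factors through $S$.
\end{proof}

From now on $S$ denotes the surface obtained for $Y=X$. The classes $L$ and $H$ are pulled back from $S$, and we use the same letters there. The lemma gives
\begin{equation}\label{E:res}
\Delta\ge Z_F\ge 0,\qquad (k+1)L\succeq \tau^*K_S\succeq H .
\end{equation}
This is the canonical restriction inequality of \cite{CC3}, Lemma 2.1, in a form close to that of \cite{CHJ}.

We need two facts about a terminal 3-fold point $Q\in Y$ of index $r>1$.
\begin{itemize}
\item[(T1)] Some divisor with center $Q$ has discrepancy $1/r$ (\cite{Ka2}).
\item[(T2)] In an analytic neighborhood of $Q$, every $\bQ$-Cartier Weil divisor is linearly equivalent to a multiple of $K_Y$ (\cite{Ka1}, Corollary 5.2).
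\end{itemize}

\begin{lemma}\label{L:key}
If $a_E<1$ and $H\cdot E|_F>0$, then $v_E\ge 2a_E$.
\end{lemma}

\begin{proof}
Suppose $v_E<2a_E$, and choose a rational number $t\in(\frac12,1)$ with $a_E-tv_E>0$.
\smallskip

Step 1. A model on which $E$ is contracted.
\smallskip

The pair $(X',tF)$ is terminal. Run a $(K_{X'}+tF)$-minimal model program over $X$. It does not contract $F$, so it ends with $\mu:Y\to X$ such that $Y$ is $\bQ$-factorial, $(Y,tF_Y)$ is terminal and $K_Y+tF_Y$ is $\mu$-nef (\cite{KM}, 3.42, 3.43). By the negativity lemma,
$$K_Y+tF_Y-\mu^*(K_X+tF_X)\le 0 .$$
If $E$ were a divisor on $Y$, it would appear here with coefficient $a_E-tv_E>0$. Hence $E$ is exceptional over $Y$.

The program depends only on the numerical class of $F$. We may therefore replace $X'$ by a higher model with a morphism $g:X'\to Y$, and then take $F$ general. This does not change $a_E$, $v_E$ or $H\cdot E|_F$.

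For a divisor $G$ exceptional over $Y$, let $a(G)$ be its discrepancy over $Y$ and $v(G)$ its coefficient in the pull-back of $F_Y$. Since $(Y,tF_Y)$ is terminal and $t>\frac12$,
\begin{equation}\label{E:half}
0\le v(G)<2a(G).
\end{equation}

Step 2. One has $v(E)=a(E)$.
\smallskip

Since $K_Y\ge\mu^*K_X$, we have $0<a(E)\le a_E<1$. So the center of $E$ on $Y$ is a point $Q$ of index $r>1$. It lies on $F_Y$, because $E$ meets $F$. By (T2), $F_Y\sim -iK_Y$ near $Q$ for some integer $i$. Thus every divisor $G$ with center $Q$ satisfies
$$v(G)>0,\qquad ra(G)\in\bZ,\qquad v(G)-ia(G)\in\bZ .$$
Take $G$ with $a(G)=1/r$, as in (T1). Then (\ref{E:half}) forces $v(G)=1/r$, so $i\equiv 1 \pmod r$. It follows that $v(E)-a(E)$ is an integer. By (\ref{E:half}) its absolute value is at most $a(E)<1$, so it is zero.
\smallskip

Step 3. The contradiction.
\smallskip

Let $\Gamma$ be a component of $E|_F$ with $H\cdot\Gamma>0$. It is not a component of $R$, and its coefficient in $\Theta|_F$ is $v(E)-a(E)=0$. By Lemma \ref{L:adj}, $(\Theta|_F+R)\cdot\Gamma\ge 0$. As $g(\Gamma)=Q$, we get
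$$0=g^*(K_Y+F_Y)\cdot\Gamma=H\cdot\Gamma+(\Theta|_F+R)\cdot\Gamma>0,$$
which is absurd.
\end{proof}

\begin{prop}\label{P:deg}
One has
$$L\cdot H\ge\frac2{k+2},\qquad L^2\ge\frac2{(k+1)(k+2)} .$$
If $L\cdot H=2/(k+2)$, then $Z_F\cdot H=0$, and every $E$ with $H\cdot E|_F>0$ satisfies $a_E<1$ and $v_E=2a_E$.
\end{prop}

\begin{proof}
If $H^2\ge 2$, then (\ref{E:res}) gives $L\cdot H\ge 2/(k+1)$. Let $H^2=1$. By (\ref{E:rel}),
$$A\cdot H=1-L\cdot H<1 .$$
The numbers $H\cdot E|_F$ are nonnegative integers, so $a_E<1$ whenever $H\cdot E|_F>0$. Lemma \ref{L:key} now yields
$$kL\cdot H=V\cdot H+Z_F\cdot H\ge 2A\cdot H=2-2L\cdot H .$$
This proves the first inequality and the assertion on equality. Finally $(k+1)L^2\ge L\cdot H$ by (\ref{E:res}).
\end{proof}

Since $kK_X^3\ge K_X^2\cdot F_X=L^2$, Theorem \ref{T:vol} follows.

On a smooth projective surface, $H^i(K+\lceil M\rceil)=0$ for $i>0$ and every nef and big $\bQ$-divisor $M$, with no condition on the fractional part (\cite{Sa}).

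\begin{lemma}\label{L:nonv}
Let $D$ be an integral divisor on $F$ with $D\succeq nL$ for some $n>k+1$. Then $h^0(F,K_F+D)>0$.
\end{lemma}

\begin{proof}
By (\ref{E:res}), $D\equiv H+(n-k-1)L+N$ with $N\ge 0$. Put $G=D-\lfloor N\rfloor$. Both $G$ and $G-H$ are round-ups of nef and big $\bQ$-divisors. Vanishing, Riemann--Roch and $K_F\cdot H=H^2$ give
$$h^0(K_F+G)-h^0(K_F+G-H)=G\cdot H>0 .$$
Since $G\le D$, the lemma follows.
\end{proof}

\section{\rm The case with $m\ge 3k+5$}\label{S:2}

We first reduce to the general fiber by the $\bQ$-divisor method.

\begin{lemma}\label{L:red}
Let $m\ge 3k+4$. Suppose that, for general $F$, the system $|K_F+D|$ gives a birational map for every integral divisor $D\succeq(m-k-1)L$. Then $\phi_m$ is birational.
\end{lemma}

\begin{proof}
Put $N=\sum v_EE+\pi^*Z\equiv k\pi^*K_X-F$, and for $j=1,2$ put
$$G_j=K_{X'}+\lceil (m-1)\pi^*K_X-jN\rceil\le mK_{X'} .$$
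For distinct fibers $F_1,F_2$, the $\bQ$-divisor
$$(m-1)\pi^*K_X-jN-\sum_{i\le j}F_i\equiv(m-1-jk)\pi^*K_X$$
is nef and big, and its fractional part has simple normal crossing support. By Kawamata--Viehweg vanishing, the map
$$H^0(X',G_j)\longrightarrow\bigoplus_{i\le j}H^0(F_i,G_j|_{F_i})$$
is surjective. On a general fiber, $G_j|_F\sim K_F+D_j$ with $D_j\succeq(m-1-jk)L$.

Since $m-1-2k>k+1$, Lemma \ref{L:nonv} shows that $f_*\cO(G_2)\ne0$. So $G_2$ is $f$-free on a dense open set, and $|G_2|$ separates any two points of this set that lie in different fibers. Hence $f$ factors through $\phi_m$. The case $j=1$ and the hypothesis show that $\phi_m$ is birational on a general fiber.
\end{proof}

We call $F$ a $(1,2)$-surface if $K_{F_0}^2=1$ and $p_g(F)=2$.

\begin{thm}\label{T:non12}
If $F$ is not a $(1,2)$-surface, then $\phi_m$ is birational for all $m\ge 3k+4$.
\end{thm}

\begin{proof}
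We use two known results. First, $H\cdot C\ge2$ for every irreducible curve $C$ through a very general point of $F$ (\cite{CC3}, Lemma 2.5). Second, if $M$ is a nef $\bQ$-divisor with $M^2>8$ and $M\cdot C\ge4$ for all such curves, then $|K_F+\lceil M\rceil|$ gives a birational map (\cite{Ma}, Proposition 4; see \cite{CC3}, Lemma 2.3).

Let $n=m-k-1\ge2k+3$ and let $D\equiv nL+N$ be integral, with $N\ge0$. Put $M=D-N$. By Proposition \ref{P:deg} and (\ref{E:res}),
$$M^2\ge\frac{2(2k+3)^2}{(k+1)(k+2)}>8,\qquad M\cdot C\ge\frac{2n}{k+1}>4 .$$
As $\lceil M\rceil\le D$, Lemma \ref{L:red} applies.
\end{proof}

\begin{setup}\label{Set:12}
Let $F$ be a $(1,2)$-surface. We recall its structure from \cite{Ho}. One has $q(F)=0$. The pencil $|K_{F_0}|$ has no fixed part and one simple base point $p$. Its general member $C$ is smooth of genus $2$, with $K_{F_0}|_C\sim p$ and $K_C\sim 2p$. The bicanonical map presents the canonical model of $F$ as a double cover of the cone $\bP(1,1,2)$. The covering involution $\iota$ induces the hyperelliptic involution of $C$. We also write $C$ for the strict transforms of this curve.
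\end{setup}

\begin{lemma}\label{L:crit}
Let $F$ be a $(1,2)$-surface and $m\ge3k+4$. Suppose that there is a nef and big $\bQ$-divisor $M$ on $S$ with
$$(m-k-1)L\succeq H+M,\qquad M\cdot C>2 .$$
Then $\phi_m$ is birational.
\end{lemma}

\begin{proof}
Let $D\succeq(m-k-1)L$ be integral. Then $D-H\succeq(k+2)L$, so $|K_F+D-H|\ne\emptyset$ by Lemma \ref{L:nonv}. Hence the canonical map of $F$ factors through the map given by $|K_F+D|$.

Blowing up $F$ and pulling back $D$, $H$ and $M$, we may assume that $|C|$ is free. Write $D\equiv C+M+N$ with $N\ge0$, and put $G=D-\lfloor N\rfloor$. Then $H^1(K_F+G-C)=0$, so $|K_F+G|$ cuts out the complete system $|K_C+(G-C)|_C|$ on a general $C$. This system is very ample, because $(G-C)\cdot C\ge M\cdot C>2$. So $|K_F+D|$ gives a birational map, and Lemma \ref{L:red} applies.
\end{proof}

\begin{thm}\label{T:12}
If $F$ is a $(1,2)$-surface, then $\phi_m$ is birational for all $m\ge3k+5$. The map $\phi_{3k+4}$ is also birational, unless $C\sim H$ on $S$ and $L\cdot H=2/(k+2)$.
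\end{thm}

\begin{proof}
If $S\to F_0$ is not an isomorphism over $p$, then $C^2=0$ and $K_S\cdot C=2$ on $S$. In this case (\ref{E:res}) gives $L\cdot C\ge2/(k+1)$. Otherwise $C\sim H$ on $S$, and $L\cdot C\ge2/(k+2)$ by Proposition \ref{P:deg}. Now apply Lemma \ref{L:crit} with $M=(m-2k-2)L$.
\end{proof}

Theorems \ref{T:non12} and \ref{T:12} prove Theorem \ref{T:main}.

\section{\rm The case with $m=3k+4$}\label{S:3}

Throughout this section we assume that $\phi_{3k+4}$ is not birational. By Section \ref{S:2}, $F$ is a $(1,2)$-surface, $C\sim H$ on $S$, and
$$L\cdot H=\frac2{k+2},\qquad A\cdot H=\frac k{k+2} .$$
By Proposition \ref{P:deg}, some $E$ with $a_E<1$ meets $F$. Such a divisor lies over a point of $X$, so $X\dashrightarrow B$ is not a morphism. Since $X$ has rational singularities, this forces $B=\bP^1$. As $q(F)=0$, we also get $q(X)=0$.

\begin{prop}\label{P:pure}
One has $L\cdot\Delta=0$, $K_X^2\cdot Z=0$ and
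$$K_X^3=\frac2{k(k+1)(k+2)} .$$
\end{prop}

\begin{proof}
On $S$ we have $(k+1)L\equiv H+\tau_*\Delta$. Every connected component $\Delta'$ of $\tau_*\Delta$ satisfies $H\cdot\Delta'>0$. Indeed, otherwise $\Delta'^2=(k+1)L\cdot\Delta'\ge0$, against the Hodge index theorem.

Suppose $L\cdot\Delta>0$. Then there are distinct components $G_0,\dots,G_l$ of $\tau_*\Delta$, with $l\ge0$, such that
$$H\cdot G_0>0,\qquad G_i\cdot G_{i+1}>0\quad(i<l),\qquad L\cdot G_l>0 .$$
For a small rational $\varepsilon>0$ put
$$M=(k+2)L+\sum_{i=0}^l\varepsilon^{\,l+1-i}G_i .$$
Then $M\cdot G_i>0$ for every $i$, so $M$ is nef and big. Also $(2k+3)L\succeq H+M$ and $M\cdot C=M\cdot H>2$. This contradicts Lemma \ref{L:crit}.

Thus $L\cdot\Delta=0$ and $L^2=2/((k+1)(k+2))$. We finish as in \cite{Yu}, Proposition 2.2. From $0\le Z_F\le\Delta$ we get $K_X\cdot F_X\cdot Z=0$, and so $K_X\cdot F_X^2=kL^2>0$. The Hodge index theorem gives $K_X\cdot Z^2\le0$. On the other hand $K_X\cdot Z^2=kK_X^2\cdot Z\ge0$. Hence $K_X^2\cdot Z=0$ and $kK_X^3=L^2$.
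\end{proof}

It remains to exclude $k\ge5$. Every 3-fold of general type has volume at least $1/420$ (\cite{BDY1}, Theorem 1.1), so Proposition \ref{P:pure} gives $k\le8$. We assume from now on that
$$5\le k\le8 .$$
If $p_g(X)>0$, then $\phi_m$ is birational for $m\ge18$, by \cite{CC3}, Corollary 1.7, and Theorem \ref{T:main}. Hence $p_g(X)=0$. Put $h=h^2(\cO_X)$, so that $\chi(\cO_X)=1+h$. We shall compute enough plurigenera to contradict the following inequalities, which are of the kind studied in \cite{CC1}.

\begin{lemma}\label{L:RR}
Every minimal 3-fold of general type satisfies, with $\chi=\chi(\cO)$,
\begin{align}
210K^3&\le\chi-16P_2-7P_3+P_4+3P_5+4P_6-3P_7+3P_8,\label{E:I1}\\
20K^3&\le\chi-P_2-P_4+P_6,\label{E:I2}\\
0&\le P_6+P_7+P_{10}-2P_2-P_4-P_5-P_{11}.\label{E:I3}
\end{align}
\end{lemma}

\begin{proof}
Put $\beta(x)=\{x\}(1-\{x\})$. Reid's formula (\cite{Re}, \S10) says that, for $m\ge2$,
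$$P_m=\sum_{j=1}^{m-1}e_j-(2m-1)\chi,\qquad 2e_j=j^2K^3+\sum_{(b,r)}r\beta(jb/r),$$
where $(b,r)$ runs over the basket. The three right-hand sides are therefore
$$-15e_1+e_2+8e_3+7e_4+4e_5+3e_7,$$
$$-e_1+e_4+e_5,\qquad -2e_1+e_4+2e_5+e_6-e_{10}.$$
Writing each of them as $\sum c_je_j$, we find $\frac12\sum c_jj^2=210$, $20$ and $0$ respectively. So it suffices to show that $\Phi(x)=\sum c_j\beta(jx)$ is nonnegative.

The function $\Phi$ is even, has period $1$, vanishes at $0$, and is concave between consecutive points $i/j$ with $c_j\ne0$. Thus we only need its values at those points in $(0,\frac12]$.
\begin{itemize}
\item For (\ref{E:I1}), the values at $\frac17,\frac15,\frac14$ are $\frac{20}7,\frac85,\frac14$, and $\Phi$ vanishes at $\frac27,\frac13,\frac25,\frac37,\frac12$.
\item For (\ref{E:I2}), $\Phi$ vanishes at $\frac15,\frac14,\frac25,\frac12$.
\item For (\ref{E:I3}), the values at $\frac1{10},\frac3{10}$ are $\frac45,\frac25$, and $\Phi$ vanishes at $\frac16,\frac15,\frac14,\frac13,\frac25,\frac12$.\qedhere
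\end{itemize}
\end{proof}

\begin{setup}\label{Set:T}
Let $\bar X$ be the canonical model of $X$, and let $T\subset\bar X$ be the image of $F$. By Proposition \ref{P:pure}, $Z$ is contracted in $\bar X$, so $T\in|kK_{\bar X}|$. The sheaves $\cO(mK_{\bar X})$ are Cohen--Macaulay (\cite{KM}, 5.25) and invertible outside a finite set. Hence
$$\cL_m=\cO(mK_{\bar X})/\cO(mK_{\bar X}-T)$$
is a Cohen--Macaulay sheaf on $T$. We have $\cL_0=\cO_T$ and $\cL_{k+1}=\omega_T$. If $\mathfrak c$ is the conductor on the normalization of $T$, adjunction and Proposition \ref{P:pure} give
$$(H+R)\cdot L+\mathfrak c\cdot K_{\bar X}=(k+1)L^2=H\cdot L .$$
As $K_{\bar X}$ is ample, $\mathfrak c=0$ and $R$ is contracted in $T$. So $T$ is normal, and $F\to T$ factors through a morphism $\rho:F_0\to T$.

Put $\Delta_0=\sigma_*\Delta$, $A_0=\sigma_*A$ and $L_0=K_{F_0}-A_0$. Then $\Delta_0$ is $\rho$-exceptional, $L_0$ is numerically trivial over $T$, and
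$$\rho^*K_T=K_{F_0}+\Delta_0,\qquad \cL_m\cong\rho_*\cO_{F_0}(\lfloor mL_0\rfloor).$$
For the last formula, note that both sheaves are reflexive and that they agree outside a finite set.

Let $\Gamma_i$ be the components of $A_0$ with $K_{F_0}\cdot\Gamma_i>0$, and let $a_i$ be their coefficients. By Proposition \ref{P:deg}, $\Gamma_i$ has coefficient $a_i$ in $\Delta_0$ too, and all other components of $\Delta_0$ are $(-2)$-curves. Moreover, $\sigma_*(kA+V+Z_F)$ is the divisor of a section $s\in H^0(kK_{F_0})$, and
\begin{equation}\label{E:s}
\operatorname{div}(s)=\sum(k+2)a_i\Gamma_i+(\text{$(-2)$-curves})\ge kA_0 .
\end{equation}
In particular $(k+2)a_i\in\bZ$.
\end{setup}

\begin{lemma}\label{L:curves}
Each $\Gamma_i$ is a smooth rational $(-3)$-curve with $a_i\ge\frac13$, and $\sum a_i=k/(k+2)$. In particular there are one or two such curves. The divisor $\sum a_i\Gamma_i$ is $\iota$-invariant.
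\end{lemma}

\begin{proof}
Put $d_i=K_{F_0}\cdot\Gamma_i$, so that $\sum a_id_i=k/(k+2)<1$. We have
$$0=(K_{F_0}+\Delta_0)\cdot\Gamma_i\ge d_i+a_i\Gamma_i^2\ge d_i-a_i(d_i+2).$$
If $d_i\ge2$, this gives $a_id_i\ge1$, which is impossible. So $d_i=1$, $a_i\ge\frac13$ and $\Gamma_i^2<-1$. By adjunction $\Gamma_i$ is a smooth rational $(-3)$-curve.

The involutions $\iota$ of the fibers are defined by their bicanonical maps, so they come from a birational involution of $X'$ over $B$. This acts biregularly on $\bar X$ and preserves $T$. Hence $\iota$ preserves $\Delta_0$.
\end{proof}

A general $C\in|K_{F_0}|$ meets $\Gamma_i$ transversally in one point $W_i$, and misses the $(-2)$-curves. Put
$$D_m=mp-\sum\lceil ma_i\rceil W_i\sim\lfloor mL_0\rfloor|_C .$$
Then $\deg D_m\le 2m/(k+2)$.

\begin{lemma}\label{L:pl}
For $1\le m<k$ one has
$$P_m=h^0(\cL_m)\le h^0(C,D_m)\le1 .$$
If the restriction $\cL_m\to\rho_*\cO_C(D_m)$ is surjective, then $P_m=h^0(C,D_m)$. Furthermore
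$$P_k=2,\qquad P_{k+1}=2-h,\qquad P_{k+2}\le P_2+2-h .$$
\end{lemma}

\begin{proof}
By vanishing, Serre duality and $q(X)=0$, we have $H^1(mK_{\bar X})=0$ for $m\ne1$, $H^2(mK_{\bar X})=0$ for $m\ne0$, and $h^1(K_{\bar X})=h$. Since $p_g(X)=0$, the definition of $\cL_m$ gives
$$P_m=P_{m-k}+h^0(\cL_m)\quad(m\ne k+1),\qquad P_{k+1}=h^0(\omega_T)-h,$$
$$h^0(\cL_1)=0,\qquad h^1(\cL_1)=h,\qquad h^1(\cL_m)=0\quad(m\ne1,k).$$
Here $P_0=1$ and $P_j=0$ for $j<0$. As $\lfloor\Delta_0\rfloor$ consists of $(-2)$-curves,
$$h^0(\omega_T)=h^0(K_{F_0}+\lfloor\Delta_0\rfloor)=2 .$$

Let $\cQ_m$ be the image of $\cL_m\to\rho_*\cO_C(D_m)$. Since $\rho(C)\in|K_T|$, there is an exact sequence
$$0\to\cL_{m-k-1}\to\cL_m\to\cQ_m\to0 .$$
For $1\le m\le k$ it gives $h^0(\cL_m)=h^0(\cQ_m)\le h^0(C,D_m)$, and the last number is at most $1$ because $\deg D_m<2$. For $m=k+2$ it gives $h^0(\cL_{k+2})=h^0(\cQ_{k+2})-h\le2-h$. All assertions follow.
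\end{proof}

By Lemma \ref{L:curves} there are two possibilities:

(I) the curves $\Gamma_i$ form a single orbit of $\iota$;

(II) there are two curves $\Gamma_1,\Gamma_2$, and each is $\iota$-invariant.

\begin{claim}\label{C:I}
Type (I) does not occur.
\end{claim}

\begin{proof}
On the canonical model of $F$, the divisor $\Gamma_1+\iota\Gamma_1$ is pulled back from $\bP(1,1,2)$ and has canonical degree $2$. So it is the divisor of a bicanonical form $y$. By (\ref{E:s}) we may scale $y$ so that $s^2=y^k$. Then $\operatorname{div}(y)\ge2A_0$ on $F_0$, so $y\in H^0(\cL_2)$ and $P_2=1$. If $k$ were odd, $s/y^{(k-1)/2}$ would be a square root of $y$, hence a nonzero section of $\cL_1$. This is impossible, so $k=6$ or $k=8$. We now use Lemma \ref{L:pl}.

Let $k=6$. Then $2=P_6\le P_8\le3-h$, so $h\le1$. Inequality (\ref{E:I1}) gives
$$210K_X^3\le(1+h)-16+1+3+8-3(2-h)+3(3-h)=h\le1 .$$
This contradicts $K_X^3=1/168$.

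Let $k=8$. Then $h\le2$, $P_4=P_6=1$, $P_5\le P_7$ and $P_8=2$. Inequality (\ref{E:I1}) gives $210K_X^3\le3-16+1+4+6<0$, again a contradiction.
\end{proof}

\begin{claim}\label{C:II}
Type (II) does not occur.
\end{claim}

\begin{proof}
Here $W_1$ and $W_2$ are Weierstrass points, so $2W_i\sim2p$. Since $k\le8$, Lemma \ref{L:curves} gives $a_i\le\frac45-\frac13<\frac12$.
\smallskip

Step 1. The connected component of $\Delta_0$ containing $\Gamma_i$ is a chain with self-intersections $-3,-2,\dots,-2$. If it has length $l$, then $a_i=l/(2l+1)$.
\smallskip

For a component $G$ of $\Delta_0$ with coefficient $c$, put $w(G)=(\Delta_0-cG)\cdot G$. The equation $(K_{F_0}+\Delta_0)\cdot G=0$ gives $w(G)=2c$ for a $(-2)$-curve, and $w(G)=3c-1<c$ for $G=\Gamma_1,\Gamma_2$. Consequently, a component that meets a component of coefficient $c$ has coefficient at least $c/2$, and has coefficient greater than $c$ if it is $\Gamma_1$ or $\Gamma_2$.

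Put $G_0=\Gamma_i$ and $\eta=1-2a_i>0$. Suppose that we have found a chain $G_0,\dots,G_j$ with coefficients $c_n=a_i-n\eta$, such that no further component meets $G_0,\dots,G_{j-1}$. The components outside this chain contribute $c_j-\eta<c_j$ to $w(G_j)$. If this number is positive, then exactly one of them meets $G_j$. It does so once, has coefficient $c_j-\eta$, and is a $(-2)$-curve. So the chain continues until $c_j=\eta$. At that point $a_i=l\eta$ with $l=j+1$, which proves Step 1.
\smallskip

Step 2. One has $W_1\ne W_2$, and $P_m=h^0(C,D_m)$ for $1\le m<k$.
\smallskip

The two chains are disjoint, so $W_1\ne W_2$. Each chain is a whole fiber of $\rho$, since $K_{F_0}+\Delta_0$ is positive on any other curve meeting it. The curve $C$ meets the chain once, in the end curve $\Gamma_i$. Hence, analytically near $\rho(W_i)$, the pair $(T,\rho(C))$ is a quotient of $(\mathbb C^2,\{x_2=0\})$ by a cyclic group of order $r$ acting freely off the origin, and $x_1$ has order $1/r$ along $\Gamma_i$. The sheaf $\cL_m$ is an eigensheaf of this quotient, so it contains $x_1^j$ for some $0\le j<r$. This section generates $\cO(\lfloor mL_0\rfloor)$ at $W_i$. Thus $\cL_m\to\rho_*\cO_C(D_m)$ is surjective, and Lemma \ref{L:pl} applies.
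\smallskip

Step 3. The contradiction.
\smallskip

By Step 1 and (\ref{E:s}), $a_i=l_i/(2l_i+1)$, where $2l_i+1$ divides $k+2$. Since $a_1+a_2=k/(k+2)$ and $5\le k\le8$, only two cases remain, up to order.

Suppose $k=7$ and $(a_1,a_2)=(\frac13,\frac49)$. Restricting (\ref{E:s}) to $C$ gives $3W_1+4W_2\sim7p$, so $W_1=p$. Then $D_3\sim0$ and $D_5\sim p-W_2$, so $P_3=1$ and $P_5=0$. By Lemma \ref{L:pl} and (\ref{E:I1}),
$$210K_X^3\le(1+h)-7+1+4-6+3(2-h)<0,$$
which is impossible.

Suppose $k=8$ and $a_1=a_2=\frac25$. Then $D_4\sim0$, $D_5\sim p$ and $D_6\sim W_1-W_2$. So $P_4=P_5=1$ and $P_2=P_6=0$. Inequality (\ref{E:I2}) gives $h\ge1$, hence $P_{10}\le1$ by Lemma \ref{L:pl}. But $P_{11}\ge P_7$ because $P_4>0$, so (\ref{E:I3}) gives $P_{10}\ge2$. This is a contradiction.
\end{proof}

Proposition \ref{P:pure} and Claims \ref{C:I} and \ref{C:II} prove Theorem \ref{T:border}.

\begin{remark}
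For $k\ge5$ we obtain the bound $3k+4$, but we do not determine the optimal one. For $k=5$ it lies between $17$ and $19$, because $X_{30}$ has $P_5=2$. For $k\ge18$ the uniform bound $57$ of \cite{Ch3} is smaller than $3k+4$.
\end{remark}

\end{document}
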